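\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\hd}{{\mathrm{hd}}}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\sst}{{\sqcup\{\star\}}}
\newcommand{\ws}{{\widetilde{S}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Hm}{H_{\mathfrak{m}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\bX}{{\mathbf{X}}}

\title{Short exact sequences for homology of FI-modules}
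\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan's long exact sequence relates the homology of an FI-module to the homology of its shift. We prove that if $2$ is invertible and the module is generated in degree $\leqslant k$, then this sequence breaks into short exact sequences in homological degrees above $2k$, whatever the relations are. The number $2k$ is optimal in characteristic $3$, the optimal number in characteristic $0$ is $k$, and no bound in terms of $k$ exists when $2$ is not invertible. Over an arbitrary ring, we also prove a conjecture of Bahran on the point from which the homological degrees attain the regularity, and we bound this point by the generating degree alone.
\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the long exact sequence for homology of FI-modules constructed by Gan in \cite{G}. We first fix our terminology, which follows \cite{CE} and \cite{G}.

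Let $\kk$ be a commutative ring. An \emph{$\FI$-module} is a functor $V:X\mapsto V_X$ from finite sets and injections to $\kk$-modules. We write $V_n$ for its value on $[n]=\{1,\ldots,n\}$, and $\deg(V)$ for the supremum of the $n$ with $V_n\neq 0$; thus $\deg(0)=-\infty$. Let $H_0(V)$ be the quotient of $V$ by the images of all non-bijective injections, and let $H_a$ be the left derived functors of $H_0$. Put
\[
\hd_a(V):=\deg H_a(V),\qquad \reg(V):=\sup_{a\geqslant 1}\,(\hd_a(V)-a).
\]
We call $V$ \emph{generated in degree $\leqslant k$} if $\hd_0(V)\leqslant k$, \emph{presented in finite degree} if $\hd_0(V),\hd_1(V)<\infty$, and \emph{acyclic} if $H_a(V)=0$ for all $a\geqslant 1$.

The \emph{shift} of $V$ is given by $(SV)_X=V_{X\sst}$, and the inclusions $X\subset X\sst$ induce a homomorphism $\iota:V\to SV$. The main theorem of \cite{G} is the long exact sequence
\begin{equation}\label{les}
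\cdots\longrightarrow H_{a+1}(SV)\longrightarrow SH_{a+1}(V)\stackrel{\partial}{\longrightarrow} H_a(V)\stackrel{\iota_*}{\longrightarrow} H_a(SV)\longrightarrow\cdots.
\end{equation}

We prove that, beyond a point determined by the generators of $V$, every third map in (\ref{les}) is zero. Nothing is assumed about the relations of $V$.

\begin{theorem}\label{main}
Let $V$ be an $\FI$-module generated in degree $\leqslant k$. Suppose that either $2$ is invertible in $\kk$ and $c=2k$, or $\kk$ is a $\Q$-algebra and $c=k$. Then for every $a>c$ the map $\iota_*:H_a(V)\to H_a(SV)$ is zero, and there is a short exact sequence
\[
0\longrightarrow H_{a+1}(SV)\longrightarrow SH_{a+1}(V)\longrightarrow H_a(V)\longrightarrow 0.
\]
\end{theorem}

Neither value of $c$ can be lowered, and the hypothesis on $2$ cannot be weakened.

\begin{theorem}\label{sharp}
Let $\kk\neq 0$. In each of the following cases there is an $\FI$-module $V$, presented in finite degree and generated in degree $\leqslant k$, such that $\iota_*$ is nonzero on $H_a(V)$.
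\begin{itemize}
\item[(i)] $2$ is invertible in $\kk$, $k\geqslant 0$, and $a=k$.
\item[(ii)] $2$ is invertible in $\kk$, $3$ is not, $k\geqslant 1$, and $a=2k$.
\item[(iii)] $2$ is not invertible in $\kk$, $k=3$, and $a\geqslant 2$ is arbitrary.
\end{itemize}
\end{theorem}

Thus a vanishing range for $\iota_*$ which depends only on $k$ exists if and only if $2$ is invertible. The best range is known exactly if $\kk$ is a $\Q$-algebra or $3$ is not invertible. For the remaining rings, such as fields of characteristic $p\geqslant 5$, the best value of $c$ lies between $k$ and $2k$, and we do not determine it. Theorem \ref{main} is proved in Section \ref{ses section}, and Theorem \ref{sharp} in Section \ref{examples section}.

Other forms of (\ref{les}) are due to Church \cite{Ch}, to Church, Miller, Nagpal and Reinhold \cite[proof of Theorem 2.5]{CMNR} for complexes, and to Gan and Ta \cite{GT} for $\FI^m$-modules. For finitely generated modules in characteristic zero, the vanishing of $\iota_*$ in some range depending on $V$ is implicit in the description of linear strands by Sam and Snowden \cite[Section 6]{SS}, and the case $c=k$ can also be obtained from Pieri's rule. The main content of Theorem \ref{main} is the case $c=2k$, where semisimplicity is not available. We deduce it from a bound on local cohomology (Theorem \ref{local bound}), which in turn comes from the equivariant homology of chessboard complexes.

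Section \ref{applications section} contains applications. In the range of Theorem \ref{main}, each row of the Betti table of $V$ is given by a polynomial, and the set of nonzero rows does not change. Gan \cite[Corollary 22]{G} showed that $\hd_a(V)=\reg(V)+a$ for large $a$ if $V$ is presented in finite degree and not acyclic. Bahran \cite{B} gave a range for this equality which grows with the degree of the relations. We prove the conjecture made in \cite{B}, and we show that over every ring the equality holds for $a\geqslant\max\{1,2k\}$.

\section{The short exact sequences}\label{ses section}

\subsection{The Koszul complex and its dual}
The homology of $V$ is computed by the complex $\ws_{-\bullet}V$ of $\FI$-modules \cite[Theorem 2]{G}, where
\begin{gather*}
(\ws_{-a}V)_X=\bigoplus_{I\subset X,\ |I|=a}V_{X\setminus I}\otimes\det(I),\\
d(v\otimes i_1\wedge\cdots\wedge i_a)=\sum_{p}(-1)^p\, i_p(v)\otimes i_1\wedge\cdots\widehat{i_p}\cdots\wedge i_a .
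\end{gather*}
Here $\det(I)$ is the top exterior power of $\Z I$, and $i(v)$ is the image of $v$ under the inclusion that adds $i$. In particular
\begin{equation}\label{finite degree}
\hd_a(V)\leqslant\deg(V)+a\quad\mbox{ for all }a\geqslant 0.
\end{equation}
By \cite[Lemma 3]{G}, the map $\partial$ in (\ref{les}) is induced, up to sign, by \emph{contraction}. This sends $v\otimes\star\wedge i_1\wedge\cdots\wedge i_a$ to $v\otimes i_1\wedge\cdots\wedge i_a$, and kills the summands with $\star\notin I$. These descriptions do not involve $\kk$, so we may regard all $\FI$-modules as taking values in abelian groups.

Let $E$ be an $\fS_n$-module. For a set $T$ of size $n$, put $E_T=\Z[\mathrm{Bij}([n],T)]\otimes_{\fS_n}E$. The \emph{induced module} $M(E)$ is given by $M(E)_X=\bigoplus_{T\subset X,\,|T|=n}E_T$. It is acyclic and generated in degree $\leqslant n$. Finite direct sums of such modules will also be called induced. We write $E^\vee=\Hom(E,\Q/\Z)$; this is an exact and faithful functor.

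\begin{lemma}\label{dual lemma}
Let $V$ be an $\FI$-module and let $r\geqslant 0$. There is a homomorphism
\[
f:M(V_{r+1}^\vee\otimes\sgn)\longrightarrow M(V_r^\vee\otimes\sgn)
\]
such that, if $\iota$ is injective on $(\coker f)_{r+a}$, then $\iota_*$ is zero on $H_a(V)_{r+a}$.
\end{lemma}
\begin{proof}
Let $|X|=r+a$. Choose a generator $\omega$ of $\det(X)$, and use $\star\wedge\omega$ for $X\sst$. The wedge product identifies $\det(X\setminus T)$ with the dual of $\det(T)$, so
\[
(\ws_{-a}V)_X^\vee\cong\bigoplus_{T\subset X,\ |T|=r}V_T^\vee\otimes\det(T)=M(V_r^\vee\otimes\sgn)_X .
\]
Up to a sign depending only on $a$, the transpose of $d:\ws_{-a}V\to\ws_{-a+1}V$ becomes
\[
\varphi\otimes t_0\wedge\cdots\wedge t_r\longmapsto\sum_p(-1)^p(\varphi\circ t_p)\otimes t_0\wedge\cdots\widehat{t_p}\cdots\wedge t_r .
\]
This formula does not involve $X$, so it defines a homomorphism $f$ of $\FI$-modules. Thus $(\coker f)_X$ is dual to the group of cycles in $(\ws_{-a}V)_X$, and $\iota$ is dual to contraction. If $\iota$ is injective on $(\coker f)_X$, then contraction is surjective on cycles. Hence $\partial$ maps onto $H_a(V)_X$, and $\iota_*$ vanishes there.
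\end{proof}

\subsection{Local cohomology}
An element of an $\FI$-module is \emph{torsion} if some injection kills it. Let $\Hm^0(V)$ be the submodule of torsion elements, let $\Hm^i$ be the right derived functors of $\Hm^0$, and put $h^i(V)=\deg\Hm^i(V)$. Let $\cP$ be the category of $\FI$-modules presented in finite degree. The following facts are contained in \cite[Theorem 2.3, Proposition 2.9, Theorem 2.10]{CMNR}, which builds on \cite{CE} and \cite{LR}.

\begin{lemma}\label{facts}
The category $\cP$ is closed under kernels, cokernels and extensions. Let $Z\in\cP$.
\begin{itemize}
\item[(i)] If $Z$ is acyclic, then $\Hm^i(Z)=0$ for all $i$. If $Z$ is torsion, then $\Hm^i(Z)=0$ for $i>0$.
\item[(ii)] Each $\Hm^i(Z)$ has finite degree, and $Z/\Hm^0(Z)$ embeds in an acyclic object of $\cP$.
\item[(iii)] If $Z$ is a subquotient in $\cP$ of a module generated in degree $\leqslant\delta$, then $h^i(Z)\leqslant 2\delta-2(i-1)$ for $i\geqslant 2$.
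\end{itemize}
\end{lemma}

For $Z\in\cP$, put
\[
\rho(Z):=\sup_{i\geqslant 2}\,(h^i(Z)+i).
\]
In the situation of Lemma \ref{facts}(iii) we have $\rho(Z)\leqslant 2\delta$. An exact sequence $0\to Z'\to Z\to Z''\to 0$ gives
\begin{equation}\label{rho}
\rho(Z)\leqslant\max\{\rho(Z'),\rho(Z'')\},\qquad \rho(Z'')\leqslant\max\{\rho(Z),\rho(Z')-1\}.
\end{equation}

\subsection{Chessboard complexes}
For the rest of Section \ref{ses section}, let $\Lambda$ be $\Z[1/2]$ or $\Q$, and let all modules be defined over $\Lambda$. Let $M(j)=M(\Lambda\fS_j)$, so that $M(j)_X$ has as basis the injections $[j]\to X$.

For $\delta\geqslant 0$, define a complex $C^\delta$ of $\FI$-modules with an action of $\fS_\delta$ by
\[
(C^\delta_h)_X=\bigoplus_{A\subset[\delta],\ |A|=h}\Lambda[\mathrm{Inj}(A,X)]\otimes\det(A),\qquad 0\leqslant h\leqslant\delta .
\]
The differential is the alternating sum of the restrictions to the sets $A\setminus\{i\}$. Up to a shift by one, $C^\delta_X$ is the reduced chain complex of the chessboard complex on $[\delta]\times X$ studied in \cite{BLVZ} and \cite{SW}.

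Let $E$ be an $\fS_\delta$-module, with projective resolution $Q_\bullet$. Let $\bX(E)$ be the total complex of $C^\delta\otimes_{\fS_\delta}Q_\bullet$. Its term $\bX_h(E)$ is an induced module generated in degree $\leqslant\min\{h,\delta\}$. Write $B_h\subset Z_h\subset\bX_h(E)$ for the boundaries and the cycles, and put $\cH_h(E)=Z_h/B_h$. All these modules lie in $\cP$. Define
\[
\gamma(E):=\sup_{h<\delta}\,(\deg\cH_h(E)-h).
\]
The functors $\cH_h$ commute with direct sums and take short exact sequences to long exact sequences. So an exact sequence $0\to E'\to E\to E''\to 0$ gives
\begin{equation}\label{gamma}
\gamma(E)\leqslant\max\{\gamma(E'),\gamma(E'')\},\qquad \gamma(E'')\leqslant\max\{\gamma(E),\gamma(E')-1\}.
\end{equation}
If $\cdots\to E_1\to E_0\to E\to 0$ is exact, the spectral sequence $\cH_{h-i}(E_i)\Rightarrow\cH_h(E)$ gives
\begin{equation}\label{gamma resolution}
\gamma(E)\leqslant\sup_i\,(\gamma(E_i)-i).
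\end{equation}

We shall use the following form of homological stability for symmetric groups:
\begin{equation}\label{stability}
H_h(\fS_\delta,\fS_{\delta-1};\Lambda)=0\quad\mbox{ for } h<\delta .
\end{equation}
Indeed, Kupers and Miller \cite[Theorem 1.4]{KM} show that, for $N\geqslant 3$, the stabilization map from unordered configurations of $n$ points in $\mathbb{R}^N$ to those of $n+1$ points is an isomorphism on $H_i(-;\Z[1/2])$ for $i\leqslant n$. Letting $N$ be large gives (\ref{stability}).

\begin{lemma}\label{trivial lemma}
The trivial $\fS_\delta$-module $\Lambda_\delta$ satisfies $\gamma(\Lambda_\delta)\leqslant 0$.
\end{lemma}
\begin{proof}
We show that $\cH_h(\Lambda_\delta)_n=0$ for $h<\delta$ and $n\geqslant 1$. Assume $\delta\geqslant1$. Separating the injections that hit $\star$, we get an exact sequence of complexes
\[
0\longrightarrow C^\delta_X\longrightarrow C^\delta_{X\sst}\longrightarrow\Ind_{\fS_{\delta-1}}^{\fS_\delta}C^{\delta-1}_{X}\longrightarrow 0,
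\]
where the last map lowers the degree by one. Taking $X=\emptyset$, we see that $\cH_h(\Lambda_\delta)_1$ is the group in (\ref{stability}). In general we get an exact sequence
\[
\cH_h(\Lambda_\delta)_n\longrightarrow\cH_h(\Lambda_\delta)_{n+1}\longrightarrow\cH_{h-1}(\Lambda_{\delta-1})_n ,
\]
and the claim follows by induction on $n$.
\end{proof}

\begin{lemma}\label{induction lemma}
Let $E$ be an $\fS_\delta$-module with $\gamma(E)\leqslant g$, where $g\geqslant 0$. Then $E^+=\Ind_{\fS_\delta}^{\fS_{\delta+1}}E$ satisfies $\gamma(E^+)\leqslant g+1$.
\end{lemma}
\begin{proof}
We first show, by induction on $h$, that the cycles of $\bX(E)$ satisfy
\begin{equation}\label{cycles}
\hd_a(Z_h)\leqslant h+g+1+a\quad\mbox{ for } 0\leqslant h\leqslant\delta \mbox{ and } a\geqslant 0 .
\end{equation}
This is clear for $Z_0=\bX_0(E)$. Suppose it holds for some $h<\delta$. Since $\deg\cH_h(E)\leqslant h+g$, the sequence $0\to B_h\to Z_h\to\cH_h(E)\to 0$ and (\ref{finite degree}) give $\hd_a(B_h)\leqslant h+g+1+a$. The sequence $0\to Z_{h+1}\to\bX_{h+1}(E)\to B_h\to 0$ then gives (\ref{cycles}) for $h+1$.

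Separating the subsets $A$ that contain $\delta+1$, we see that the restriction of $C^{\delta+1}$ to $\fS_\delta$ is the cone of $d:\ws_{-1}C^\delta\to C^\delta$. The functor $\ws_{-1}$ is exact, and the cokernel of $d:\ws_{-1}Y\to Y$ is $H_0(Y)$. Hence there are exact sequences
\[
0\longrightarrow H_0(\cH_h(E))\longrightarrow\cH_h(E^+)\longrightarrow\ws_{-1}\cH_{h-1}(E).
\]
Let $h\leqslant\delta$. The first term has degree $\leqslant h+g+1$ by (\ref{cycles}), and the last has degree $\leqslant h+g$.
\end{proof}

\begin{corollary}\label{permutation}
One has $\gamma(M(j)_\delta)\leqslant j$ for all $j$ and $\delta$. Every $\fS_\delta$-module $E$ satisfies $\gamma(E)\leqslant\delta-1$. If $|X|\geqslant 2\delta-1$, then $C^\delta_X$ has homology only in degree $\delta$.
\end{corollary}
\begin{proof}
The module $M(j)_\delta$ is zero for $j>\delta$, and is induced from $\Lambda_{\delta-j}$ otherwise. So the first statement follows from Lemmas \ref{trivial lemma} and \ref{induction lemma}. For $\delta\geqslant 1$, the case $j=\delta-1$ gives $\gamma(\Lambda\fS_\delta)\leqslant\delta-1$. This implies the second statement by (\ref{gamma resolution}), and the third because $\bX(\Lambda\fS_\delta)\simeq C^\delta$.
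\end{proof}

\subsection{Representations of bounded weight}
Fix $k\geqslant 0$. We define a class $\cW_\delta(k)$ of $\fS_\delta$-modules and a number $c$ as follows.
\begin{itemize}
\item If $\Lambda=\Z[1/2]$, then $c=2k$, and $\cW_\delta(k)$ consists of the modules killed by $(1-\tau_1)\cdots(1-\tau_{k+1})$ whenever $\tau_1,\ldots,\tau_{k+1}$ are pairwise disjoint transpositions.
\item If $\Lambda=\Q$, then $c=k$, and $\cW_\delta(k)$ consists of the direct summands of direct sums of modules $M(j)_\delta$ with $j\leqslant k$.
\end{itemize}
Products of this kind were used by Church and Ellenberg \cite{CE}; see also \cite[Section 3]{NSS}. In both cases $\cW_\delta(k)$ is closed under submodules, quotients, direct sums and $E\mapsto E^\vee$, and restriction takes $\cW_\delta(k)$ to $\cW_{\delta-1}(k)$. It contains $M(j)_\delta$ for $j\leqslant k$, since an injection from $[j]$ misses one of any $k+1$ disjoint pairs. We put $\cW_\delta(-1)=\{0\}$.

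\begin{proposition}\label{weight proposition}
If $E\in\cW_\delta(k)$, then $\gamma(E)\leqslant c$.
\end{proposition}
\begin{proof}
For $\Lambda=\Q$, this follows from Corollary \ref{permutation}. Let $\Lambda=\Z[1/2]$. By the same corollary, we may assume $\delta\geqslant 2k+2$. We use induction on $k$.

\emph{Step 1. We construct a module $(G_k)_\delta\in\cW_\delta(k)$ with $\gamma((G_k)_\delta)\leqslant 2k$.}
For an $\FI$-module $Y$, let $\Theta_jY$ be the cokernel of $d:\ws_{-j-1}Y\to\ws_{-j}Y$. There are exact sequences
\begin{equation}\label{theta}
0\longrightarrow H_{j+1}(Y)\longrightarrow\Theta_{j+1}Y\longrightarrow\ws_{-j}Y\longrightarrow\Theta_jY\longrightarrow 0 .
\end{equation}
The functor $\ws_{-j}$ is exact, preserves induced modules, and commutes with $H_0$. So $H_a(\ws_{-j}Y)\cong\ws_{-j}H_a(Y)$, and (\ref{theta}) gives
\[
\hd_a(\Theta_jY)\leqslant\max\{\hd_a(Y)+j,\ \hd_{a-1}(\Theta_{j+1}Y),\ \hd_{a-2}(H_{j+1}(Y))\}.
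\]
Suppose $\hd_a(Y)\leqslant R+a$ for all $a\geqslant 0$. By (\ref{finite degree}) and induction on $a$, we get $\hd_a(\Theta_jY)\leqslant R+j+a$ for all $a,j\geqslant 0$.

Put $G_0=M(0)$ and $G_k=\Theta_2G_{k-1}$. Then $\hd_a(G_k)\leqslant 2k+a$ for all $a\geqslant 0$. Hence $G_k$ has a resolution whose $i$-th term is a direct sum of modules $M(j)$ with $j\leqslant 2k+i$. Evaluating it at $[\delta]$ and using (\ref{gamma resolution}) and Corollary \ref{permutation}, we obtain $\gamma((G_k)_\delta)\leqslant 2k$.

By (\ref{theta}), the kernel of $G_k\to\ws_{-1}G_{k-1}$ is $H_2(G_{k-1})$, which has degree $\leqslant 2k$. Since $\ws_{-1}M(k-1)=M(k)$, induction gives a homomorphism $G_k\to M(k)$ which is injective in degrees $>2k$. So $(G_k)_\delta\in\cW_\delta(k)$.

\emph{Step 2. Put $\tau_i=(2i-1\ \,2i)$. If $u\in E$ and $\tau_iu=-u$ for $1\leqslant i\leqslant k$, then $u$ lies in the image of a homomorphism $(G_k)_\delta\to E$.}
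By construction, $(G_k)_\delta$ is generated by symbols $[x_1y_1|\cdots|x_ky_k]$ whose entries are distinct elements of $[\delta]$. The relations say that a symbol is antisymmetric in each slot, and that
\[
[\cdots|xy|\cdots]+[\cdots|yz|\cdots]+[\cdots|zx|\cdots]=0
\]
whenever $x,y,z$ are distinct and absent from the other slots.

Since $2$ is invertible, the definition of $\cW_\delta(k)$ has the following consequence.
\begin{itemize}
\item[($*$)] If $k$ disjoint transpositions act on $w\in E$ by $-1$, then every transposition disjoint from them fixes $w$.
\end{itemize}
In particular $u$ is fixed by the permutations of $\{2k+1,\ldots,\delta\}$. So the rule $[\sigma(1)\sigma(2)|\cdots|\sigma(2k-1)\sigma(2k)]\mapsto\sigma u$, for $\sigma\in\fS_\delta$, is well defined and antisymmetric in each slot.

We check the three-term relation in the last slot; the others are the same. Let $J=\{2k-1,2k,2k+1\}$, let $\zeta$ be a $3$-cycle on $J$, and put $w=u+\zeta u+\zeta^2u$. Every transposition of $J$ acts on $w$ by $-1$, and so do $\tau_1,\ldots,\tau_{k-1}$. By ($*$), the transposition $(i\ \,2k+2)$ fixes $w$ for each $i\in J$. These three transpositions generate a group containing $\tau_k$. Hence $w=-w$, and $w=0$.

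\emph{Step 3.}
Let $g_k$ be the supremum of $\gamma$ on $\cW_\delta(k)$. It is at most $\delta-1$. By Step 2, there is a homomorphism from a direct sum of copies of $(G_k)_\delta$ to $E$ whose image contains $(1-\tau_1)\cdots(1-\tau_k)E$. Its cokernel lies in $\cW_\delta(k-1)$, and its kernel lies in $\cW_\delta(k)$ by Step 1. So (\ref{gamma}) gives $g_k\leqslant\max\{2k,\,g_k-1,\,g_{k-1}\}$. Since $g_k<\infty$, the induction hypothesis yields $g_k\leqslant 2k$.
\end{proof}

\subsection{A bound on local cohomology}
The next theorem replaces the general estimate $\rho(Z)\leqslant 2\delta$ by one of slope $1$ in $\delta$.

\begin{theorem}\label{local bound}
Let $E\in\cW_\delta(k)$, and let $Z$ be a subquotient of $M(E\otimes\sgn)$ in $\cP$. Then $\rho(Z)\leqslant\delta+c+1$.
\end{theorem}
\begin{proof}
Let $\cC_\delta$ be the class of objects of $\cP$ having a finite filtration in $\cP$ in which each factor is either torsion, or a subquotient of $M(E\otimes\sgn)$ for some $E\in\cW_j(k)$ and $j\leqslant\delta$. This class is closed under subquotients and extensions in $\cP$. Let $R_\delta$ be the supremum of $\rho$ on $\cC_\delta$. By Lemma \ref{facts} and (\ref{rho}), we have $R_{-1}=-\infty$ and $R_\delta\leqslant 2\delta$. It suffices to prove that every $Z$ as in the theorem satisfies
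\begin{equation}\label{goal}
\rho(Z)\leqslant\max\{\delta+c+1,\ R_\delta-1,\ R_{\delta-1}\}.
\end{equation}
Indeed, the same bound then holds for $R_\delta$. Since $R_\delta<\infty$, we get $R_\delta\leqslant\delta+c+1$ by induction on $\delta$.

Write $Z=Z'/Z''$ with $Z'\subset M(E\otimes\sgn)$. A \emph{coefficient} of an element of $M(E\otimes\sgn)_X$ is the image in $E\otimes\sgn$ of one of its components, under a bijection $T\to[\delta]$. Replacing $E$ by a submodule, we may assume that the coefficients of the elements of $Z'$ span $E\otimes\sgn$.

\emph{Step 1. The modules $\cH_h(E)$ lie in $\cC_\delta$.}
Filtering $\bX(E)$ by the degree in $C^\delta$, we get a spectral sequence in $\cP$,
\[
\mathsf{E}^1_{h,s}=M\bigl(H_s(\fS_{\delta-h};E)\otimes\sgn\bigr)\Longrightarrow\cH_{h+s}(E),\qquad 0\leqslant h\leqslant\delta .
\]
The bar resolution shows that the $\fS_h$-module $H_s(\fS_{\delta-h};E)$ is a subquotient of a direct sum of copies of $E$. So $\mathsf{E}^1_{h,s}\in\cC_h$, which proves the assertion. It also follows that the cokernel of the edge map
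\[
\pi:\cH_\delta(E)\longrightarrow\mathsf{E}^1_{\delta,0}=M(E\otimes\sgn)
\]
lies in $\cC_{\delta-1}$, because the differentials leaving $\mathsf{E}_{\delta,0}$ land in columns $h<\delta$.

\emph{Step 2. One has $\rho(\cH_\delta(E))\leqslant\max\{\delta+c+1,\,R_\delta-1\}$.}
The terms of $\bX(E)$ have no local cohomology. Therefore $\Hm^0(Z_h)=\Hm^1(Z_h)=0$ and $\Hm^{i+1}(Z_{h+1})\cong\Hm^i(B_h)$ for all $h$ and $i$. For $h<\delta$, Proposition \ref{weight proposition} gives $\deg\cH_h(E)\leqslant h+c$. For these $h$ it follows that $\Hm^1(B_h)\cong\cH_h(E)$ and that $\Hm^i(B_h)\cong\Hm^i(Z_h)$ for $i\geqslant 2$. Hence $\Hm^i(Z_\delta)\cong\cH_{\delta-i+1}(E)$ for $i\geqslant 2$, and so $\rho(Z_\delta)\leqslant\delta+c+1$.

Let $\beta=\sup_{h\geqslant\delta}\rho(B_h)$. Then $\beta\leqslant 2\delta$ by Lemma \ref{facts}(iii). By Step 1,
\[
\rho(B_h)\leqslant\rho(Z_{h+1})-1\leqslant\max\{\rho(B_{h+1}),R_\delta\}-1 .
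\]
Thus $\beta\leqslant\max\{\beta,R_\delta\}-1$, and so $\beta\leqslant R_\delta-1$. Now apply (\ref{rho}) to $\cH_\delta(E)=Z_\delta/B_\delta$.

\emph{Step 3. The image of $\cH_\delta(E)$ in $M(E\otimes\sgn)/Z'$ is torsion.}
Let $|X|\geqslant 2\delta-1$. By Corollary \ref{permutation}, the group $\cH_\delta(E)_X$ is the tensor product over $\fS_\delta$ of $E$ with the top homology of $C^\delta_X$. So $\pi(\cH_\delta(E))_X$ is spanned by elements $\xi\otimes u$, where $u$ is a coefficient of an element of $Z'$ and $\xi=\sum_g\xi_g\,g$ is a cycle, the sum being over injections $g:[\delta]\to X$.

Adjoin new points $w_1,\ldots,w_\delta$ to $X$, and put $\Pi_g=\prod_i\bigl(1-(g(i)\ w_i)\bigr)$. Since $\xi$ is a cycle, $\sum_g\xi_g\,g|_A=0$ for every proper subset $A$ of $[\delta]$. Expanding the products, we obtain
\[
\xi=\sum_g\xi_g\,\Pi_g\,g .
\]
After adjoining further points, we can find for each $g$ an element $z\in Z'$ which does not involve the $w_i$ and whose component at $g([\delta])$ is $g\otimes u$. Every other component of $z$ misses both $g(i)$ and $w_i$ for some $i$, so it is killed by $\Pi_g$. Hence $\Pi_g\,g\otimes u=\Pi_gz\in Z'$. Thus an injection carries $\xi\otimes u$ into $Z'$.

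\emph{Step 4.}
Let $Y=\pi^{-1}(Z')$. By Step 3, the quotient $\cH_\delta(E)/Y$ is torsion, so $\rho(Y)=\rho(\cH_\delta(E))$. By Step 1, the induced map $Y\to Z$ has kernel in $\cC_\delta$. Its cokernel is a subquotient of $M(E\otimes\sgn)/\pi(Y)$, so it lies in $\cC_{\delta-1}$ by Steps 1 and 3. Now (\ref{goal}) follows from Step 2 and (\ref{rho}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\Lambda=\Z[1/2]$ in the first case and $\Lambda=\Q$ in the second. Fix $r\geqslant 0$, and let $f$ be as in Lemma \ref{dual lemma}. Since $V$ is a quotient of a direct sum of modules $M(j)$ with $j\leqslant k$, we have $V_{r+1}^\vee\in\cW_{r+1}(k)$. Theorem \ref{local bound} gives $\rho(\ker f)\leqslant r+c+2$, so $h^2(\ker f)\leqslant r+c$. The source and target of $f$ have no local cohomology, and therefore
\[
\Hm^0(\coker f)\cong\Hm^2(\ker f).
\]
So $\iota$ is injective on $(\coker f)_{r+a}$ for $a>c$, and $\iota_*$ is zero on $H_a(V)_{r+a}$ by Lemma \ref{dual lemma}. As $r$ is arbitrary and $H_a(V)_n=0$ for $n<a$, the map $\iota_*$ is zero on $H_a(V)$. The short exact sequences now follow from (\ref{les}). \qed

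\section{Examples}\label{examples section}

\subsection{Detecting homology classes}
A \emph{transversal} of a family of disjoint pairs is a set consisting of one point from each pair. The next lemma will be used both here and in Section \ref{applications section}.

\begin{lemma}\label{detect}
Let $V$ be an $\FI$-module, and let $v\in V_r$ be nonzero.
\begin{itemize}
\item[(i)] If $\iota(v)=0$, then $H_a(V)_{r+a}\neq 0$ for all $a\geqslant r$.
\item[(ii)] If $2$ is invertible, $\iota(v)\neq 0$, and $\fS_{r+1}$ acts on $\iota(v)$ by the sign character, then $\iota_*$ is nonzero on $H_r(V)_{2r}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be the disjoint union of pairs $\{p_l,q_l\}$ for $1\leqslant l\leqslant r$. For a transversal $T=\{t_1,\ldots,t_r\}$, let $\bar t_l$ be the partner of $t_l$, and put $e_T=\bar t_1\wedge\cdots\wedge\bar t_r$. For $w\in V_r$, let $w_T\in V_T$ be its image under $l\mapsto t_l$. Define $\Psi:(\ws_{-r}V)_X\to V_r$ by $\Psi(w_T\otimes e_T)=w$, and let $\Psi$ vanish on the summands indexed by non-transversals.

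The map $\Psi$ kills boundaries. Indeed, consider a summand of $(\ws_{-r-1}V)_X$ whose $V$-factor lives on a set $U$ of size $r-1$. If $U$ lies in no transversal, it contributes nothing to $\Psi d$. Otherwise $U$ misses exactly one pair $\{p_l,q_l\}$, and the contributions of $U\cup\{p_l\}$ and $U\cup\{q_l\}$ cancel.

(i) The element $v_T\otimes e_T$ is a cycle on which $\Psi$ is nonzero. This proves the case $a=r$. For $a>r$, wedging $e_T$ with $a-r$ new points gives a cycle whose class is sent to that of $\pm v_T\otimes e_T$ by an iterate of $\partial$.

(ii) Let $z=\sum_Tv_T\otimes e_T$. Each component of $dz$ is a sum of two copies of $\iota(v)$ which differ by a transposition $(p_l\ q_l)$. So $dz=0$. The map $\Psi$ for $SV$ sends $\iota(z)$ to $2^r\iota(v)\neq 0$, so $\iota(z)$ is not a boundary.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Passing to a residue field, we may assume that $\kk$ is a field. Its characteristic is different from $2$ in (i), equal to $3$ in (ii), and equal to $2$ in (iii). Each module below is finitely generated over this field, so it is presented in finite degree.

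(i) Let $V_k$ and $V_{k+1}$ be the sign representations, with $\iota$ the identity map between them, and let $V_n=0$ otherwise. Apply Lemma \ref{detect}(ii) with $r=k$.

(ii) Let $P_X$ be the span of the squarefree monomials of degree $k$ in variables indexed by $X$. Then $P$ is generated in degree $k$. Name the variables of $P_{2k+1}$ as $x_1,y_1,\ldots,x_k,y_k,z$. Let $U$ be multiplication by their sum, with all squares set equal to zero. Let $V$ be the quotient of $P$ by the submodule generated by the image of $U$ in $P_{2k+1}$, and put
\[
v=\prod_{i=1}^k(x_i-y_i)\in V_{2k}.
\]
For the form in which the monomials are orthonormal, the adjoint of $U$ is the sum of the partial derivatives, which kills $v$. So $v$ is orthogonal to the image of $U$. Since $\langle v,v\rangle=2^k\neq 0$, we have $\iota(v)\neq 0$. The transposition $(x_i\ y_i)$ acts on $v$ by $-1$, and in characteristic $3$ we have
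\[
\bigl(1+(y_i\ z)\bigr)v=-(x_i+y_i+z)\prod_{j\neq i}(x_j-y_j)=-U\Bigl(\prod_{j\neq i}(x_j-y_j)\Bigr).
\]
These transpositions generate $\fS_{2k+1}$, which therefore acts on $\iota(v)$ by the sign character. Apply Lemma \ref{detect}(ii) with $r=2k$.

(iii) This example is modelled on the two-step homology of the simplex studied by Wildon \cite{W}. Let $P_X$ have as basis the pairs $(y,B)$ with $y\in X$, $B\subset X\setminus\{y\}$ and $|B|\leqslant 2$. Then $P$ is induced and generated in degree $\leqslant 3$. For $|A|=a$ and $y\notin A$, put
\[
[y,A]=\sum_{B\subset A,\ |B|\leqslant 2}(y,B).
\]
Inside a set $T'$ of size $a+3$, the elements $[y,A]$ are linearly independent. Indeed, if $T'\setminus A=\{y,j,j'\}$, then the sum of the coefficients of the four elements $(y,B)$ with $B\subset\{j,j'\}$ is $1$ on $[y,A]$ and $0$ on the others.

For $|T|=a+2$ and a function $\varphi$ on the $a$-subsets of $T$, put
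\[
\theta_T(\varphi)=\sum_{A\subset T}\varphi(A)\sum_{y\in T\setminus A}[y,A].
\]
Let $W\subset P$ be generated by the elements $\theta_T(\varphi)$ with $\sum_A\varphi(A)=0$, and let $V=P/W$. Since $P$ and $SP$ are acyclic, it suffices to show that $\iota_*$ is nonzero on $H_{a-1}(W)$.

Let $|X|=a+2+b$. As $W_{a+1}=0$, the group $H_b(W)_X$ consists of the cycles in $(\ws_{-b}W)_X$. A chain is a family $(\theta_T(\varphi_T))_{T\subset X}$. In the component of its boundary at $T'=A\sqcup\{y,j,j'\}$, the coefficient of $[y,A]$ is $\varphi_{T'\setminus\{j\}}(A)+\varphi_{T'\setminus\{j'\}}(A)$. So the chain is a cycle if and only if $\varphi_T(A)$ does not depend on $T$. Thus $H_b(W)_X$ is the space of functions $\varphi$ on the $a$-subsets of $X$ such that
\begin{equation}\label{two step}
\sum_{A\subset T}\varphi(A)=0\quad\mbox{ for every } T\subset X \mbox{ of size } a+2,
\end{equation}
and $\partial$ is restriction of functions from $X\sst$ to $X$.

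Take $X=\{0,1,\ldots,2a\}$, so that $b=a-1$. Let $\varphi$ be the indicator function of the transversals of $\{0,1\},\{2,3\},\ldots,\{2a-2,2a-1\}$. A set $T$ of size $a+2$ contains one of these pairs, so it contains an even number of transversals. Thus (\ref{two step}) holds.

Suppose $\varphi$ extends to a function on the $a$-subsets of $X\sst$ satisfying (\ref{two step}). Add the relations for $T=A'\cup\{0,\star\}$, where $A'$ runs over the transversals of $\{1,2\},\ldots,\{2a-1,2a\}$. An $a$-subset which is not such a transversal is counted an even number of times, so $\sum_{A'}\varphi(A')=0$. But the two families of pairs have exactly one common transversal, namely $\{1,3,\ldots,2a-1\}$, so the sum is $1$. Hence $\varphi$ is not in the image of $\partial$, and $\iota_*(\varphi)\neq 0$. \qed

\section{Applications}\label{applications section}

\subsection{Rows of the Betti table}
The $q$-th row of the Betti table of $V$ consists of the groups $H_a(V)_{a+q}$ for $a\geqslant 0$. The range in the following result is independent of $q$ and of the relations of $V$.

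\begin{corollary}\label{rows}
Let $V$ and $c$ be as in Theorem \ref{main}, and let $q\geqslant 0$.
\begin{itemize}
\item[(i)] The group $H_a(V)_{a+q}$ is either zero for all $a>c$ or nonzero for all $a>c$. In particular, $\hd_a(V)-a$ is constant for $a>c$.
\item[(ii)] If $\kk$ is a field and $V$ is finitely generated, then $\dim H_a(V)_{a+q}$ is given for all $a>c$ by a polynomial in $a$ of degree $\leqslant q$.
\end{itemize}
\end{corollary}
\begin{proof}
The module $SV$ is also generated in degree $\leqslant k$ \cite[Lemma 4(ix)]{G}. We use induction on $q$, noting that row $-1$ is zero. For $a>c$, Theorem \ref{main} gives an exact sequence
\[
0\longrightarrow H_{a+1}(SV)_{a+q}\longrightarrow H_{a+1}(V)_{a+1+q}\longrightarrow H_a(V)_{a+q}\longrightarrow 0,
\]
whose first term lies in row $q-1$ of $SV$. This proves (ii). It also shows that the middle term is nonzero whenever the last one is.

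Suppose the last term is zero. Since $\iota_*$ vanishes on $H_a(V)$, the group $H_a(SV)_{a+q-1}$ embeds in $H_a(V)_{a+q}$, so it is zero. By induction the first term is zero, and hence so is the middle term.
\end{proof}

\subsection{The onset of regularity}
In this subsection $\kk$ is arbitrary. Let $V$ be presented in finite degree and not acyclic. By \cite[Theorem 21]{G} and the theorem of Nagpal, Sam and Snowden \cite{NSS}, in the form stated in \cite[Theorem 1.1]{B}, the sequence $\hd_a(V)-a$ is weakly increasing for $a\geqslant 1$, and it stabilizes at
\begin{equation}\label{nss}
\reg(V)=\max_j\,(h^j(V)+j).
\end{equation}
Let $j$ be the least index attaining this maximum. Bahran \cite[Theorem A]{B} proved that the stable value is reached for $a\geqslant\max\{1,h^j(V)-j\}$ if $2$ is invertible, and for $a\geqslant\max\{1,2h^j(V)-j\}$ in general. He conjectured that the first range is always valid. Part (i) below proves this conjecture. The last assertion gives a range which does not depend on the relations.

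\begin{theorem}\label{onset}
Let $V$ be an $\FI$-module which is presented in finite degree, generated in degree $\leqslant k$, and not acyclic. Then $\hd_a(V)=\reg(V)+a$ in each of the following cases.
\begin{itemize}
\item[(i)] $a\geqslant\max\{1,h^j(V)-j\}$ for some $j$ attaining the maximum in (\ref{nss}).
\item[(ii)] $a\geqslant k+1$ and $\reg(V)>2k$.
\item[(iii)] $a\geqslant k+1$ and $\kk$ is a $\Q$-algebra.
\end{itemize}
In particular, the equality always holds for $a\geqslant\max\{1,2k\}$.
\end{theorem}

For part (ii) we need a lemma. Given an $\fS_s$-module $E$ with $s\geqslant 1$, let $\widehat E$ be the $\FI$-module which is $E$ in degree $s$, the restriction of $E$ in degree $s-1$, and zero otherwise, with $\iota$ the identity map. Then $H_a(\widehat E)_{s+a}$ is the cokernel of $d:(\ws_{-a-1}\widehat E)_{s+a}\to(\ws_{-a}\widehat E)_{s+a}$. Let $\Pi$ be the direct sum of the integral permutation modules $\Z[\mathrm{Inj}([j],[s])]$ for $j\leqslant k$.

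\begin{lemma}\label{highest weight}
If $E$ is a nonzero subquotient of a direct sum of copies of $\Pi$, then $H_a(\widehat E)_{s+a}\neq 0$ for some $a$ with $1\leqslant a\leqslant k+1$.
\end{lemma}
\begin{proof}
We first reduce to simple modules. The dual of $H_a(\widehat E)_{s+a}$ is the kernel of the transpose of $d$. The formula for this transpose makes sense with any $\fS_s$-module $N$ in place of $E^\vee$, and its kernel is a left exact functor of $N$ which commutes with $-\otimes\Q$. Since $\Pi$ is self-dual, $E^\vee$ is a module over the image of $\Z\fS_s$ in $\mathrm{End}(\Pi)$. A nonzero cyclic submodule of $E^\vee$ either is a lattice or contains a simple $\mathbb{F}_p\fS_s$-module. So we may assume that $E$ is a composition factor of $\Pi\otimes K$ for a field $K$, which we may take to be infinite.

In the notation of \cite{Ja}, we then have $E=D^\lambda$, where $\lambda$ is $p$-regular and $\lambda_1\geqslant s-k$. Here $p$ is the characteristic of $K$, and conditions involving $p$ are vacuous if $p=0$. Let $a$ be the number of rows of $\lambda$, so that $1\leqslant a\leqslant k+1$. Let $\mu$ be the conjugate of $\lambda$, and put $\nu=(a,\mu_1,\mu_2,\ldots)$. Since $a=\mu_1$, both $\mu$ and $\nu$ are $p$-restricted.

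We now use strict polynomial functors \cite{FS}. The multilinear weight space is an exact functor. It takes the simple functor $L(\mu)$ to $E\otimes\sgn$, and it is nonzero on $L(\nu)$ \cite[Chapter 6]{Gr}. For a functor $F$, let $F^{[b]}(U)$ be the part of $F(K\oplus U)$ of degree $b$ in $K$. If $\Gamma^b$ is the divided power functor, then
\[
\Hom(Y\otimes\Gamma^b,F)\cong\Hom(Y,F^{[b]}).
\]
We have $L(\nu)^{[a+1]}=0$, and $L(\nu)^{[a]}\cong L(\mu)$ by \cite[II.2.11]{Jan}. So there is a surjection $L(\mu)\otimes\Gamma^a\to L(\nu)$, and it kills the image of
\[
L(\mu)^{[1]}\otimes\Gamma^{a+1}\longrightarrow L(\mu)^{[1]}\otimes\Gamma^1\otimes\Gamma^a\longrightarrow L(\mu)\otimes\Gamma^a .
\]
On multilinear weight spaces, this composite is the map $d$ twisted by the sign character. Hence $d$ is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onset}]
(i) We prove the following by induction on $j$. If $V\in\cP$, $h=h^j(V)\geqslant 0$, and $h^i(V)+i\leqslant h+j$ for all $i<j$, then $H_a(V)_{a+h+j}\neq 0$ for $a\geqslant\max\{1,h-j\}$.

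Put $T=\Hm^0(V)$. If $j=0$, apply Lemma \ref{detect}(i) to a nonzero element of $T_h$. Let $j>0$. Then $\deg(T)\leqslant h+j$, so $H_{a-1}(T)_{a+h+j}=0$ by (\ref{finite degree}). Hence $H_a(V)\to H_a(V/T)$ is surjective in degree $a+h+j$. By Lemma \ref{facts}(ii), we can embed $V/T$ in an acyclic object of $\cP$; let $V'$ be the cokernel. Then $H_a(V/T)\cong H_{a+1}(V')$, and $\Hm^i(V')\cong\Hm^{i+1}(V)$ for all $i\geqslant 0$. Apply the induction hypothesis to $V'$, with $j-1$ and $a+1$ in place of $j$ and $a$.

(ii) Write $V=P/W$, where $P$ is induced and generated in degree $\leqslant k$. For $j\geqslant 1$ we have $\Hm^j(V)\cong\Hm^{j+1}(W)$, so $h^j(V)+j\leqslant 2k-1$ by Lemma \ref{facts}(iii). Put $T=\Hm^0(V)$ and $s=\reg(V)$. By (\ref{nss}), we have $\deg(T)=s$ and $\reg(V/T)\leqslant 2k-1$. Since $s>2k$, it follows that $H_{a+1}(V/T)_{s+a}=0$ for $a\geqslant 1$. So $H_a(T)_{s+a}$ embeds in $H_a(V)_{s+a}$.

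Let $E=T_s$. The map $\iota:T_{s-1}\to T_s$ factors through $\widehat E_{s-1}$, so $H_a(T)_{s+a}$ surjects onto $H_a(\widehat E)_{s+a}$. By Lemma \ref{highest weight}, we get $\hd_a(V)=s+a$ for some $a$ with $1\leqslant a\leqslant k+1$. By monotonicity, the same holds for all larger $a$.

(iii) This follows from Corollary \ref{rows}(i) and monotonicity.

For the last assertion, use (i) if $\reg(V)\leqslant 2k$, and (ii) otherwise.
\end{proof}

The number $k+1$ in (iii) is optimal for $k\geqslant 1$. Indeed, let $V$ be the module used for Theorem \ref{sharp}(i), over $\Q$. Then $\reg(V)=k+1$ by (\ref{nss}). The group $H_k(V)_{2k+1}$ is the cokernel of the inclusion matrix between the $k$-subsets and the $(k+1)$-subsets of $[2k+1]$, and this matrix is invertible over $\Q$. So $\hd_k(V)<\reg(V)+k$.

By (i) and (ii), the range $a\geqslant k+1$ is valid over every ring unless $k+2\leqslant\reg(V)\leqslant 2k$. We do not know whether it is valid in that interval as well.

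\end{document}
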